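# Approximation algorithms for stochastic covering with arbitrarily many stages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $k$-stage stochastic covering problems in the black-box model when $k$ is part of the input. Byrka and Srinivasan showed that the approximation ratio need not depend on $k$, but their algorithms, like those of Swamy and Shmoys, take time exponential in $k$. Let $N$ bound the size of the set system, the number of stages and the total inflation of prices. We give a $(2+\epsilon)$-approximation algorithm for vertex cover, with scenario-dependent prices, whose expected running time is polynomial in $N$. For set cover with constant element-degree $b$ the ratio is $b+\epsilon$. We then prove, unconditionally, that general set cover has no such algorithm: any polylogarithmic approximation, even a fractional one, needs $N^{\Omega(\log N/\log\log N)}$ samples. For $(\log N)^{1+\Omega(1)}\le\alpha\le N^{1/30}$, the complexity of an $\alpha$-approximation is $N^{\Theta(\log N/\log\alpha)}$.

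## 1 Introduction

In multi-stage stochastic optimization, information about an instance arrives gradually, and each decision may use only what is known at the time. In $k$-stage set cover, for example, a set system is given in advance, but the elements that must be covered are revealed only in stage $k$. Sets can be bought in every stage, at prices that change as events unfold. Waiting improves our forecast of the demand and may raise the price. The goal is to minimize the expected total payment. Vertex cover is the case where each element lies in two sets.

The tree of possible histories is usually too large to write down. In the *black-box model* we can only sample the next stage given a history, and arbitrary correlations are allowed. The number of samples must grow with the factor $\lambda$ by which prices can rise, already for two stages [12]. So an efficient algorithm should be polynomial in $\lambda$, in the size of the set system, and in $k$.

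The number of stages has been an obstacle in two ways. The first concerns the approximation ratio. For vertex cover, boosted sampling gives a ratio exponential in $k$ [5], and Swamy and Shmoys obtained $2k+\epsilon$ [13]. Byrka and Srinivasan [3] removed the dependence, obtaining $2+\epsilon$ for vertex cover and $(1+o(1))\ln n$ for set cover.

The second concerns the running time. The algorithms of [3, 13] solve a linear program on a sampled tree that branches polynomially in every stage, so they are polynomial only for constant $k$; see also [11]. Zhang and Jaillet [14] and Cetin, Chen and Goldberg [4] avoid building such a tree, for other multi-stage programs, by simulating a gradient method recursively around the current history. They obtain additive error $\epsilon k$ on normalized instances in time exponential in $\mathrm{poly}(1/\epsilon)$, which does not give an efficient multiplicative approximation. To our knowledge, neither a constant-factor polynomial-time algorithm for vertex cover nor a superpolynomial sample lower bound for set cover was known for unbounded $k$.

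We prove both. Let $N$ bound $k$, $\lambda$ and the numbers of sets and elements. In Section 2.2 we give a $(2+\epsilon)$-approximation for vertex cover in expected time $f(\epsilon)N^{C}$, where $C$ is an absolute constant. The factor 2 is optimal even for one stage under the Unique Games Conjecture [8]; a recent preprint obtains NP-hardness [9].

The algorithm simulates a distributed primal-dual method locally, in the spirit of Parnas and Ron [10]. It takes the schedule of large multiplicative increases from the $O(\log\Delta/\log\log\Delta)$-round algorithms of [1, 2], and recursive sampling with early discarding from [6, 7]. These ideas alone do not suffice, since each dual variable occurs in $2k$ constraints. All of them can delay it, and testing all of them costs a factor $k$ in every level of the recursion. We bound the delay by making a small fractional purchase whenever it occurs. We reduce the tests to polylogarithmically many stages, chosen at random according to the dual solution itself. The recursion then has depth $O(\log N/\log\log N)$ and polylogarithmic branching.

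In Section 3 we show that an $\alpha$-approximation for general set cover requires $N^{\Omega(\log N/\log(\alpha\log N))}$ samples. This holds for fractional solutions, and for deterministic nondecreasing prices. In particular, the approximation scheme of [13] for the linear program cannot be made polynomial in $k$. A simple greedy scheme, given in Section 2.1, matches the bound when $\alpha\ge(\log N)^{1+\Omega(1)}$.

For ratio $O(\log N)$, a factor $\log\log N$ remains between our upper and lower bounds on the exponent. We do not treat multi-stage facility location, and we have not optimized $C$.

## 2 Covering problems with many stages

**Model.** We are given a ground set $X$ of $n$ elements and $m$ sets that cover it. The *element-degree* $b$ is the largest number of sets containing one element. Histories are the nodes of a finite rooted tree with $k$ levels, and the actual history moves from the root to a leaf according to fixed transition probabilities. A *scenario* $\omega$ is a root-to-leaf path, and it determines a demand $A(\omega)\subseteq X$. At node $u$, set $S$ has price $c_u(S)$. We assume only that
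$$w_S\le c_u(S)\le\lambda w_S$$
for known $w_S>0$ and $\lambda$. Thus $\lambda$ bounds the inflation over the whole horizon. Put $w(e)=\min_{S\ni e}w_S$.

Given any node seen so far, the black box returns a random child. Prices and demands can be read at the nodes obtained. These operations and arithmetic take unit time. An algorithm buys sets irrevocably at each node of the actual scenario, and must cover $A(\omega)$ with probability one. Its cost and running time are totals over all stages, in expectation over the scenario and its own coins.

Let $\mathrm{LP}$ be the least expected cost when sets may be bought fractionally. Throughout, $N\ge\max\{n,m,k,\lambda\}$ is larger than a suitable constant, and logarithms are to base 2.

**Theorem 2.1.** *There are randomized algorithms for $k$-stage stochastic set cover with the following guarantees.*

*(i) For any integer $2\le R\le N$ and $T=\lceil 2\log_R N\rceil$: cost at most $7RT\cdot\mathrm{LP}$, in time $N^{O(T)}$.*

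*(ii) For any $\epsilon>0$: cost at most $(b+\epsilon)\mathrm{LP}$, in time $f(b,\epsilon)N^{C}$, where $C$ is an absolute constant.*

Both proofs use two standard facts. A *mass* is a function $W(e,\omega)\ge0$ that vanishes unless $e\in A(\omega)$. Write $W(S)=\sum_{e\in S}W(e,\omega)$, and define the *load* of $W$ on $S$ at $u$ by
$$\mathrm{ld}_W(S,u)=\mathbf E[W(S)\mid u]/c_u(S).$$

**Lemma 2.2.** *If all loads of $W$ are at most $B$, then $\mathbf E[W(X)]\le B\cdot\mathrm{LP}$.*

*Proof.* If the amounts $x_u(S)$ form a fractional solution, then $W(X)\le\sum_{u\in\omega}\sum_Sx_u(S)W(S)$. Take expectations, conditioning each term on $u$. ∎

Fix an integer $M$. A *count for* $\mu$ is a sum of independent $0/1$ variables with total mean $M\mu$. It *fires* if it is at least $M$.

**Lemma 2.3.** *Let $0<\epsilon\le1/2$ and $\eta=\exp(1-\epsilon^2(M-1)/4)$. A count for $\mu$ fires with probability at most $\eta\mu$ if $\mu\le1-\epsilon$, and at least $1-\eta$ if $\mu\ge1+\epsilon$. It is positive with probability between $1-\exp(-M\mu)$ and $M\mu$.*

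*Proof.* In the first case the Chernoff bound gives $(\mu\exp(1-\mu))^M\le\mu\exp(1-\epsilon^2(M-1)/2)$. In the second, it bounds the failure probability by $\exp(-M(\mu-1)^2/(2\mu))\le\eta$. The last claim follows from independence and the union bound. ∎

### 2.1 A greedy scheme for general set cover

**Algorithm.** Let $\theta_r(e)=R^rw(e)/n$, extended additively to sets. Choose $M=O(\log N)$ so that $\eta\le N^{-3}$ in Lemma 2.3 with $\epsilon=1/2$. We run procedures $\Pi_1,\dots,\Pi_T$ side by side. At each node they act in this order, and each examines the sets one by one. No procedure depends on those of larger index. Let $U_r$ be the set of demanded elements that $\Pi_1,\dots,\Pi_r$ never cover, with $U_0=A(\omega)$.

When $\Pi_r$ examines $S$ at $u$, let $U$ consist of the elements of $S\cap U_{r-1}$ not covered by the earlier purchases of $\Pi_r$. This set depends on the future. Put
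$$\mu=\mathbf E[\theta_r(U)\mid\text{the past}]/c_u(S)\le R^r\le N^3.$$
Procedure $\Pi_r$ simulates $MR^r$ independent continuations of the scenario and of $\Pi_1,\dots,\Pi_{r-1}$. It declares each a success with probability $\theta_r(U)/(R^rc_u(S))\le1$. The number of successes is a count for $\mu$, and $\Pi_r$ buys $S$ if it fires. At the leaf, we cover each $e\in U_T$ by its cheapest set.

Each procedure multiplies the running time by $N^{O(1)}$, so the total is $N^{O(T)}$.

**Analysis.** Given the past, the decision to buy is independent of $U$. We always have $S\cap U_r\subseteq U$, and $S\cap U_r=\emptyset$ if $S$ is bought. Hence
$$\mathbf E[\theta_r(S\cap U_r)\mid\text{the past}]\le\Pr[\text{not bought}]\,\mu\,c_u(S)\le2c_u(S),$$
since either $\mu\le3/2$ or the probability is at most $N^{-3}$. Averaging over the coins and applying Lemma 2.2 gives $\mathbf E[\theta_r(U_r)]\le2\,\mathrm{LP}$. This also holds for $r=0$, because $\theta_0(S)\le w_S$.

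By Lemma 2.3, the expected payment in one examination is at most $(2\Pr[\text{bought}]+\eta)\mu c_u(S)$. The sets $U$ belonging to the purchases of $\Pi_r$ are disjoint subsets of $U_{r-1}$, and there are $km$ examinations. So $\Pi_r$ pays at most
$$(2+km\eta)\,\mathbf E[\theta_r(U_{r-1})]\le3R\,\mathbf E[\theta_{r-1}(U_{r-1})]\le6R\cdot\mathrm{LP}.$$
An element of $U_T$ costs at most $\lambda w(e)\le\theta_T(e)$. The total is at most $(6RT+2)\mathrm{LP}$, proving part (i).

### 2.2 Bounded element-degree: a polynomial-time primal-dual algorithm

We prove the ratio $b(1+O(\epsilon))$, assuming that $1/\epsilon\ge10$ is an integer; rescaling $\epsilon$ gives part (ii). First round each price up to the form $w_S(1+\epsilon)^j$. This increases $\mathrm{LP}$ by a factor of at most $1+\epsilon$. From now on $c_u(S)$ is the rounded price. It is at most $2\lambda w_S$, and each set has at most $L=O(\epsilon^{-1}\log N)$ possible prices.

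The parameters are
$$R=\lceil(\log N)^{1/4}\rceil,\qquad a=R^2/\epsilon,\qquad K=2ba/\epsilon,\qquad T=K+\lceil\log_R(2\lambda nR/\epsilon^2)\rceil .$$
Let $M$ be the least integer with $M\ge4T/\epsilon$ for which the $\eta$ of Lemma 2.3 satisfies
$$\eta\le\min\{1/(2RM),\ \epsilon/(kTa)\},$$
and let $H=MLTa/\epsilon$. The numbers $L,R,a,K,T,M,H$ are all $(b\epsilon^{-1}\log N)^{O(1)}$.

For a set $S$ and a node $u\in\omega$, let $u^+$ be the next node of $\omega$ at which $S$ has the same price as at $u$, if there is one. The *exit load* of a mass $W$ is
$$\mathrm{ex}_W(S,u)=\mathbf E\big[W(S)\,\mathbf 1\{u^+\text{ does not exist}\}\mid u\big]/c_u(S).$$
It is the part of the load for which $u$ is the last chance to buy at this price. A scenario has at most $L$ such last chances, so
$$\mathbf E\Big[\sum_{u\in\omega}c_u(S)\,\mathrm{ex}_W(S,u)\Big]\le L\,\mathbf E[W(S)].\tag{1}$$
For ordinary loads the factor would be $k$. This is why we use exit loads to choose where to test.

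**The dual process.** For each $\omega$ and $e\in A(\omega)$ we define random increments $z_1,\dots,z_T$, starting from $z_1=\epsilon w(e)/(Rn)$. Let $Z_r(e,\omega)$ be the expectation of $z_r$ over the coins of the process. Define the masses
$$Y_r=Z_1+\dots+Z_r,\qquad F_r=Y_r+RZ_r,\qquad G_r=aZ_r.$$
Note that $F_r,G_r\le aY_r$. The final dual solution is $Y=Y_T$.

For $r<T$, a *round-$r$ scan of $S$ along $\omega$* visits the nodes $u\in\omega$ in order from the root. It uses fresh independent counts, whose generation is described at the end of this section.

1. Draw a count for $\mathrm{ex}_{aY_r}(S,u)$, and *flag* $u$ if it is positive. If $u$ is not flagged, move on.
2. If $u$ is flagged, draw a count for $\mathrm{ld}_{F_r}(S,u)$. If it fires, or if $u$ is the $H$-th flagged node with its price, signal **stop** and end the scan.
3. Otherwise, at the flagged node $u$, draw a count for $\mathrm{ld}_{G_r}(S,u)$. If it fires, signal **slow**, unless this scan has already done so.

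To obtain $z_{r+1}$, run independent round-$r$ scans of all sets containing $e$, and put
$$z_{r+1}=\begin{cases}0&\text{if some scan signals stop,}\\ z_r&\text{if none signals stop and some scan signals slow,}\\ Rz_r&\text{if there is no signal.}\end{cases}$$
Round $r$ refers only to $Z_1,\dots,Z_r$, so this is an inductive definition.

**Algorithm.** What a scan does at $u$ does not depend on how $\omega$ continues below $u$. So we can run one scan for every set and every round along the actual scenario, as it is revealed. Each set $S$ also draws a uniform threshold $\tau_S\in(0,1]$.

We buy $S$ as soon as one of its scans signals stop, or its scans have together given at least $\tau_SK/b$ slow signals. The second rule is the online rounding of [3], applied to a fractional purchase of $b/K$ per slow signal. At the leaf, each demanded element still uncovered is covered by its cheapest set.

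**Dual feasibility.** Only flagged nodes are tested, yet the constraints at all nodes are nearly satisfied. In the analysis we imagine that all three counts are drawn at every node, whether or not the scan uses them.

**Lemma 2.4.** *Fix $S$ and $r$. Let $W\in\{F_r,G_r\}$ be a sum of masses $W^0+W^1$. Suppose that at every node $\mathrm{ld}_W(S,\cdot)\le2R$ and $\mathrm{ld}_{W^0}(S,\cdot)\le B$, where $B\ge1+\epsilon$. Call a node blocking if it is flagged and its count for $\mathrm{ld}_W$ fires. Let $\pi(\omega)$ be the probability that no node of $\omega$ is blocking. Then $W^0+\pi W^1$ has load at most $B+4/M$ on $S$ at every node.*

*Proof.* We omit $S$ from the notation for loads. Let $\pi_u(\omega)$ be the probability that none of $u,u^+,u^{++},\dots$ is blocking, and put
$$g(u)=\mathrm{ld}_{W^0}(u)+\mathbf E[\pi_uW^1(S)\mid u]/c_u(S).$$
Since $\pi\le\pi_u$, it suffices to prove $g(u)\le B+4/M$. We use induction from the leaves upward. If $\mathrm{ld}_W(u)\le1+\epsilon$, then $g(u)\le1+\epsilon\le B$.

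Otherwise, let $q$ and $q'$ be the probabilities that $u$ is flagged and blocking, respectively, and let $x=\mathrm{ex}_W(u)\le2R$. Lemma 2.3 gives $q'\ge(1-\eta)q\ge q/2$. As $W\le aY_r$, it also gives $1-q\le\exp(-Mx)\le1/(1+Mx)$, that is, $(1-q)x\le q/M$. Therefore
$$(1-q')x\le(1-q)x+q\eta x\le2q/M\le4q'/M .$$
If $u^+$ does not exist, put $\pi_{u^+}=1$ and $g(u^+)=0$. Then $\pi_u=(1-q')\pi_{u^+}$. The node $u^+$ is a stopping time and has the same price as $u$, so
$$\begin{aligned}g(u)&=q'\,\mathrm{ld}_{W^0}(u)+(1-q')\big(x+\mathbf E[g(u^+)\mid u]\big)\\&\le q'B+4q'/M+(1-q')(B+4/M)=B+4/M.\qquad∎\end{aligned}$$

**Corollary 2.5.** *For $r\le T$, all loads of $Y_r$ and of $(R/\epsilon)Z_r$ are at most $1+2\epsilon$.*

*Proof.* We show by induction that they are at most $B_r=1+\epsilon+4(r-1)/M\le1+2\epsilon$. For $r=1$ they are at most 1, by the choice of $z_1$. The hypothesis for $r$ implies that $F_r$ and $G_r$ have loads at most $2R$.

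Fix $S$, and let $\pi_F,\pi_G$ be the functions of Lemma 2.4 for these two masses. Given $\omega$, the round-$r$ scans are independent of $z_r$. So, on the elements of $S$,
$$Y_{r+1}\le Y_r+\pi_FRZ_r,\qquad Z_{r+1}\le Z_r+\pi_G(R-1)Z_r.$$
Apply Lemma 2.4 to $F_r$ with $W^0=Y_r$, and to $G_r$ with $W^0=(R/\epsilon)Z_r$. ∎

**Expected cost.** Let $v$ be a node of the actual scenario, or no node, selected by a rule that does not look at the scenario below $v$. If $\mathrm{ld}_W(S,v)\ge\gamma$ whenever $v$ exists, then conditioning on $v$ gives
$$\mathbf E[c_v(S)]\le\mathbf E[W(S)]/\gamma,\tag{2}$$
where the price is zero if $v$ does not exist.

**Lemma 2.6.** *The expected cost of the algorithm is at most $b(1+9\epsilon)\,\mathbf E[Y(X)]$.*

*Proof.* Fix $S$. Call a round-$r$ stop signal at $u$ *genuine* if $\mathrm{ld}_{F_r}(S,u)\ge1-\epsilon$. The load of $RZ_r$ is at most $2\epsilon$, so in that case $\mathrm{ld}_Y(S,u)\ge1-3\epsilon$. By (2), the expected price at the earliest genuine stop signal, over all rounds, is at most $(1+5\epsilon)\mathbf E[Y(S)]$.

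Any other stop signal comes from a count that fires at load below $1-\epsilon$, or from an $H$-th flag. In round $r$, the first kind has expected price at most $k\eta\,\mathbf E[F_r(S)]$, by Lemma 2.3. The price at an $H$-th flag is at most $1/H$ times the total price of the flagged nodes. By Lemma 2.3 and (1), its expectation is at most $MLa\,\mathbf E[Y_r(S)]/H$. Over all rounds, these two kinds contribute at most
$$Ta\,(k\eta+ML/H)\,\mathbf E[Y(S)]\le2\epsilon\,\mathbf E[Y(S)].$$

Similarly, by (2) and Lemma 2.3, the expected price at the slow signal of round $r$ is at most
$$\big(\tfrac1{1-\epsilon}+k\eta\big)\mathbf E[G_r(S)]\le2a\,\mathbf E[Z_r(S)].$$
The threshold $\tau_S$ is independent of the scans, so each slow signal triggers a purchase with probability at most $b/K$. These purchases cost at most $(2ab/K)\mathbf E[Y(S)]=\epsilon\,\mathbf E[Y(S)]$. Since $\sum_SY(S)\le bY(X)$, all purchases due to signals cost at most $b(1+8\epsilon)\mathbf E[Y(X)]$.

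Finally, use the algorithm's own scans to define $z_1,\dots,z_T$ for each demanded element $e$. These have the same law as in the dual process. Suppose that $e$ is uncovered at the end. Then no set containing $e$ signalled stop, and each gave fewer than $K/b$ slow signals. So at least $T-K$ rounds had no signal, and
$$z_T\ge R^{T-K}z_1\ge2\lambda w(e)/\epsilon.$$
Covering $e$ thus costs at most $\epsilon z_T$. The expected total of these payments is at most $\epsilon\,\mathbf E[Y(X)]$. ∎

By Corollary 2.5 and Lemma 2.2, the cost is at most $b(1+9\epsilon)(1+2\epsilon)(1+\epsilon)\,\mathrm{LP}$.

**Generating the counts.** A *trial of depth $s$* for $(S,u)$ proceeds as follows.

1. Draw $e\in X$ uniformly, and draw a scenario $\omega$ conditioned on $u$. Discard the trial unless $e\in S\cap A(\omega)$. For an exit load, also discard it if $u^+$ exists.
2. Keep the trial with probability $nz_1/c_u(S)\le1$.
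3. For $j=1,\dots,s-1$, as long as the trial is kept: run round $j$ of the dual process for $(e,\omega)$ with fresh scans, and keep the trial with probability $z_{j+1}/(Rz_j)$.

Let $\mu_j$ be the load of $Z_j$ on $S$ at $u$, or its exit load, as appropriate. The probabilities of keeping the trial telescope. Hence it is still kept after $j-1$ rounds with probability exactly $\mu_j/R^{j-1}$.

Each mass used in round $r$ has the form $\sum_{s\le r}a_sZ_s$, with integers $0\le a_s\le a$. Perform $Ma_sR^{s-1}$ independent trials of depth $s$, for each $s$. The total number kept to the end is the required count. It invokes only scans of rounds before $r$.

**Lemma 2.7.** *Every scan takes expected time $N^{O(1)}(b\epsilon^{-1}\log N)^{O(T)}$.*

*Proof.* Let $t_r$ be the largest expected time of a round-$r$ scan, over all $S$ and $\omega$. Let $t_0=N^{O(1)}$ bound the work of one trial outside its recursive scans, up to a factor $T$ that we charge to those scans. Running round $j$ in a trial then takes expected time at most $2bt_j$.

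Consider a round-$r$ count with $\mu_j\le x$ for all $j\le r$. It has at most $MaTR^r$ trials, and in expectation at most $xMaTR^{r-j}$ of them run round $j$. So its expected time is at most
$$MaT\Big(R^rt_0+2bx\sum_{1\le j<r}R^{r-j}t_j\Big).\tag{3}$$

A scan draws at most $3k$ counts and flags at most $LH$ nodes. For the at most $2LH$ counts of its steps 2 and 3, we may take $x=1$. For the count of step 1 at $u$, we may take $x=x(u)=\mathrm{ex}_{Y_r}(S,u)\le2$. Given that the scan reaches $u$, it flags $u$ with probability at least $1-\exp(-x(u))\ge x(u)/3$. Thus the expected sum of $x(u)$ over the nodes reached is at most $3LH$.

Whether a count is drawn does not depend on its own coins. So we may sum (3), and with $\Phi=10bLHMaT$ we obtain
$$\frac{t_r}{R^r}\le\Phi\Big(kt_0+\sum_{1\le j<r}\frac{t_j}{R^j}\Big).$$
The factor $k$ occurs only in the additive term. It follows that $t_r\le kt_0(R(\Phi+1))^r$. ∎

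The algorithm runs at most $mT$ scans, and
$$T=O\Big(b\epsilon^{-2}\sqrt{\log N}+\frac{\log(N/\epsilon)}{\log\log N}\Big).$$
Once $N$ exceeds a threshold depending on $b$ and $\epsilon$, the total time is $N^{O(1)}(\log N)^{O(\log N/\log\log N)}\le N^C$. Below the threshold it is bounded by a function of $b$ and $\epsilon$. This completes the proof of Theorem 2.1.

## 3 A lower bound for set cover

We now show that the restriction on element-degree cannot be dropped. We allow the algorithm more than the black box does. It knows the tree, the transition probabilities and all prices, and a *query* reveals $A(\omega)$ for any scenario of its choice. It may buy sets fractionally, and its computation is unlimited.

**Theorem 3.1.** *Let $N$ be large and $1\le\alpha\le N^{1/30}$. There is a family of instances with $n,m,k,\lambda\le N$, differing only in their demands, with the following property. Any algorithm whose expected cost on each member is at most $\alpha$ times the integral optimum makes, on some member,*
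$$N^{\Omega(\log N/\log(\alpha\log N))}$$
*queries in expectation before its first-stage decision. The prices depend only on the stage and are nondecreasing, and $\lambda=O((\alpha\log N)^3)$.*

The right first purchase will be determined by a secret symbol at the root. Along each scenario the secret is re-encoded repeatedly, in two alternating ways. The first spreads it over many *cells*, so that a few cells reveal nothing. The second hides each cell so that it can be read only from two scenarios that separate at one particular stage. A new scenario separates from the earlier ones only once, so it uncovers at most one cell.

### 3.1 The instances

Let $p$ be the least power of two greater than $24\alpha\log N$, and let $Q$ be the largest power of two not exceeding $N^{1/4}$. Put
$$P=p^5,\qquad\nu=PQ,\qquad D=\lfloor\log N/(28\log p)\rfloor.$$
For large $N$ we have $p\le N^{1/28}$, so $D\ge1$ and $P\le Q$.

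Let $\Sigma=\mathbb F_p^2$. Through arbitrary injections, regard $\Sigma$ as a subset of $\mathbb F_P$, and $\mathbb F_P$ as a subset of $\mathbb F_Q$. Index the $p^5$ polynomials over $\mathbb F_p$ of degree at most 5 with zero constant term as $g_\beta$, for $\beta\in\mathbb F_P$.

A *cell* is a pair $z=(x,y)\in\mathbb F_P\times\mathbb F_Q$; there are $\nu$ cells. A *line* of direction $\delta\in\mathbb F_Q$ is a set $\{(x,y_0+\delta x):x\in\mathbb F_P\}$, with the second coordinate computed in $\mathbb F_Q$. The $Q$ lines of one direction partition the cells. Two distinct cells lie on at most one common line.

**The tree.** Each internal node has $N^3$ equally likely children. After the root come $D$ *blocks* of stages. A block consists of a *line stage*, followed by a *shift stage* and a *point stage* for each cell in turn.

A random instance is obtained by attaching the following *labels* to the nodes, all independent and uniform. Along any scenario, the labels define symbols $s_0(z),\dots,s_{2D}(z)$ for each cell. The even symbols lie in $\Sigma$ and the odd ones in $\mathbb F_P$.

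- The root has a label $\sigma\in\Sigma$, and $s_0(z)=\sigma$ for all $z$.
- A line-stage node of block $i$ has a direction $\delta$, and a value $\gamma(\ell,\rho)\in\mathbb F_P$ for each line $\ell$ of direction $\delta$ and each $\rho\in\Sigma$. For $z=(x,y)$ on such a line $\ell$, put
$$s_{2i-1}(z)=\gamma(\ell,\rho)+\rho x\in\mathbb F_P,\qquad\text{where }\rho=s_{2i-2}(z).$$
- The shift-stage and point-stage nodes for $z$ in block $i$ have labels $\zeta\in\mathbb F_p$ and $\xi\in\mathbb F_p$, respectively. Put
$$s_{2i}(z)=(\xi,\ g_\beta(\xi)+\zeta),\qquad\text{where }\beta=s_{2i-1}(z).$$

The labels are not shown to the algorithm.

**The set system.** The elements are the tuples $(z,a_0,\dots,a_{2D})$, where $z=(x,y)$ is a cell and $a_j$ ranges over the alphabet of $s_j$. Such an element is demanded if and only if $a_{2D}=s_{2D}(z)$.

There are three kinds of sets, with one set for every choice of the indices. Here $\ell$ ranges over the lines of all directions. Each set has the listed price up to and including its deadline, and $\lambda=p^3$ times that price afterwards.

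| Set | Elements | Price | Deadline |
|---|---|---|---|
| root set $S(\sigma')$ | $a_0=\sigma'$ | $\nu/p$ | stage 1 |
| line set $S_i(\ell,\rho,\gamma)$ | $z\in\ell$, $a_{2i-2}\ne\rho$, $a_{2i-1}=\gamma+\rho x$ | $p^2$ | line stage of block $i$ |
| cell set $S_i(z,\beta,\zeta)$ | cell $z$, $a_{2i-1}\ne\beta$, $a_{2i}$ on the graph of $g_\beta+\zeta$ | $10/p$ | shift stage for $z$ in block $i$ |

We have $n=Qp^{7D+7}$, $m\le3DQ^2p^{11}$ and $k=1+D(1+2\nu)$. All are at most $N$ when $N$ is large.

### 3.2 The value of the first decision

**Lemma 3.2.** *Every instance has an integral solution of cost at most $12D\nu/p$.*

*Proof.* Buy $S(\sigma)$ at the root. At the line stage of block $i$, buy $S_i(\ell,\rho,\gamma(\ell,\rho))$ for all $\rho$ and all $\ell$ of direction $\delta$. At the shift stage for $z$, buy $S_i(z,s_{2i-1}(z),\zeta)$. The cost is $\nu/p+D(Qp^4+10\nu/p)\le12D\nu/p$.

For a demanded element, let $j$ be the least index with $a_j=s_j(z)$. If $j=0$, the root set covers it. Otherwise $a_{j-1}\ne s_{j-1}(z)$. Then one of the purchased line sets covers it if $j$ is odd, and one of the purchased cell sets does if $j$ is even. ∎

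Now fix an algorithm. Let $h(\sigma')$ be the amount of $S(\sigma')$ that it buys in stage 1; we may assume $h\le1$. Let $\Gamma$ be the cost of all its other purchases. Expectations below include the choice of the instance.

**Lemma 3.3.** $\mathbf E[\Gamma]\ge\nu\,(3/4-\mathbf E[h(\sigma)])$.

*Proof.* Call the $\nu$ elements $(z,s_0(z),\dots,s_{2D}(z))$ of the actual scenario *critical*. All are demanded, and the first-stage root purchases cover them to a total extent of $\nu h(\sigma)$. We show that, outside two unlikely events, any other purchase covers no more critical elements in expectation than it costs.

*Late purchases.* A root, line or cell set contains at most $\nu$, $p^5$ or $1$ critical elements, respectively. This is at most its price after the deadline.

*Line sets.* Consider $S_i(\ell,\rho,\gamma')$, and condition on the direction $\delta$ of block $i$ and on the earlier labels of the scenario. Suppose that $\ell$ has direction $\delta$. A critical element in the set has $\rho'=s_{2i-2}(z)\ne\rho$ and $\gamma(\ell,\rho')+\rho'x=\gamma'+\rho x$. There is one solution $x$ for each $\rho'$, so there are fewer than $p^2$ such elements.

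If $\ell$ has another direction, its $P$ cells lie on distinct lines of direction $\delta$. Their symbols $s_{2i-1}(z)$ are then independent and uniform. The probability that at least $p^2$ of them equal $\gamma'+\rho x$ is at most $\binom P{p^2}P^{-p^2}\le2^{-p^2}$. Let $\mathcal E_1$ be the event that every line set contains at most $p^2$ critical elements. Then $\Pr[\mathcal E_1]\ge1-N2^{-p^2}\ge7/8$.

*Cell sets.* Let $\mathcal E_2$ be the event that, at every shift-stage node, each value of $\xi$ labels at most a $2/p$ fraction of the children. This event depends only on the instance. By the Chernoff bound it fails with probability at most $N^{3k}p\exp(-N^3/(3p))\le1/8$.

Fix an instance in $\mathcal E_2$, and condition on everything up to the deadline of $S_i(z,\beta',\zeta')$. The set contains the critical element of $z$ only if $\beta'\ne\beta=s_{2i-1}(z)$ and the next label $\xi$ is a root of $g_\beta+\zeta-g_{\beta'}-\zeta'$. This polynomial is nonzero and has degree at most 5. The probability is therefore at most $10/p$, the price of the set.

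Sum the covering constraints of the critical elements, multiply by the indicator of $\mathcal E_1\cap\mathcal E_2$, and take expectations. For the cell sets, bound this indicator by that of $\mathcal E_2$. We get $\frac34\nu\le\nu\,\mathbf E[h(\sigma)]+\mathbf E[\Gamma]$. ∎

### 3.3 The number of samples

Let $\mathcal O_i$ be the oracle that, given a node in the last stage of block $i$, returns the whole vector $s_{2i}$ at that node. A demand query is equivalent to a query to $\mathcal O_D$, and $\mathcal O_0$ returns $\sigma$.

**Lemma 3.4.** *Let $i\ge1$. An algorithm making $q$ expected queries to $\mathcal O_i$ can be simulated by one making at most $3q/\sqrt Q$ expected queries to $\mathcal O_{i-1}$. The joint law of the output and $\sigma$ is unchanged.*

*Proof.* A *cell query* $(v,z)$ returns $s_{2i-1}(z)$ at a line-stage node $v$ of block $i$. We simulate in two steps.

*Step 1: each query to $\mathcal O_i$ needs at most one cell query.* Condition on all labels down to and including the line stage of block $i$. Call a node *visited* if it lies on the path to an earlier query. At each visited point-stage node of block $i$, store the symbol $s_{2i}(z)$ that was reported.

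For a new query below $v$, treat each cell $z$ according to its shift-stage and point-stage nodes on the path.

- If both are visited, report the stored symbol.
- If neither is visited, then $(\xi,g_\beta(\xi)+\zeta)$ is uniform in $\Sigma$ and independent of all other symbols reported so far, whatever $\beta$ is. Report a fresh uniform symbol.
- If only the shift-stage node is visited, obtain $\beta$ by the cell query $(v,z)$. Recover $\zeta$ from the symbol stored at a visited child of that node. Draw a fresh $\xi$ and report $(\xi,g_\beta(\xi)+\zeta)$.

The answers have exactly the right law. The visited nodes form a prefix of the path, so the third case occurs for at most one cell.

*Step 2: cell queries rarely need $\mathcal O_{i-1}$.* Answer repeated cell queries from memory. When a node $v$ is first used, draw its direction $\delta_v$ privately. As long as the cells queried at $v$ lie on distinct lines of direction $\delta_v$, their symbols involve distinct values $\gamma(\ell,\rho)$. They are then independent and uniform whatever $s_{2i-2}$ is, so we answer with fresh uniform symbols.

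When two queried cells first share such a line, we *open* $v$. That is, we query $\mathcal O_{i-1}$ at the parent of $v$, solve for the values $\gamma(\ell,\rho)$ used in earlier answers, and draw the others uniformly. From then on we answer from these labels. This simulation is also exact, and it makes one query per opened node.

Until $v$ is opened, no answer depends on $\delta_v$. So, given the answers and that $v$ is unopened, $\delta_v$ is uniform over the directions that join no two cells queried at $v$. If there are $j<\sqrt Q$ such cells, the next query opens $v$ with probability at most
$$\frac{j}{Q-j^2/2}\le\frac2{\sqrt Q}.$$
These queries open at most $2q/\sqrt Q$ nodes in expectation. Every other opened node receives more than $\sqrt Q$ queries, and the expected number of those is at most $q/\sqrt Q$. ∎

*Proof of Theorem 3.1.* Suppose that on every instance the algorithm makes at most $\frac14(\sqrt Q/3)^D$ expected queries before choosing $h$. Apply Lemma 3.4 $D$ times. We obtain an algorithm with the same joint law of $(h,\sigma)$ that queries $\mathcal O_0$ with probability at most $1/4$.

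If we replace its output by zero whenever it makes a query, the result is independent of $\sigma$. Writing $\|h\|=\sum_{\sigma'}h(\sigma')$, we conclude that
$$\mathbf E[h(\sigma)]\le\tfrac14+\mathbf E\|h\|/p^2.$$
By Lemma 3.3, the expected total cost is at least
$$\frac\nu p\,\mathbf E\|h\|+\nu\Big(\frac12-\frac{\mathbf E\|h\|}{p^2}\Big)\ge\frac\nu2.$$
By Lemma 3.2, an $\alpha$-approximation costs at most $12\alpha D\nu/p<\nu/2$, a contradiction. Finally, $\frac14(\sqrt Q/3)^D\ge N^{D/9}$ for large $N$, and $D=\Omega(\log N/\log(\alpha\log N))$. ∎

**Corollary 3.5.** *Fix $\delta>0$. For $(\log N)^{1+\delta}\le\alpha\le N^{1/30}$, both the sample complexity and the time complexity of $\alpha$-approximating multi-stage stochastic set cover are $N^{\Theta(\log N/\log\alpha)}$.*

*Proof.* The lower bound is Theorem 3.1. For the upper bound, use Theorem 2.1(i) with $R=\lfloor\alpha/(21\log N)\rfloor$. Then $T\le3\log N$, so $7RT\le\alpha$. Also $\log R=\Omega(\log\alpha)$, so $T=O(\log N/\log\alpha)$. ∎
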